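\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{url}

\title{Total orders do not orient the rational lines in $\mathbb{Q}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\ZF}{\textbf{ZF}}
\newcommand{\ZFC}{\textbf{ZFC}}
\newcommand{\DC}{\textbf{DC}}
\newcommand{\Ord}{\operatorname{Ord}}

\begin{document}

\begin{abstract}
We give a short proof of Corson's theorem that, consistently with ZF, a locally free group and a torsion-free abelian group can be totally orderable as sets without being bi-orderable. Both forms of the theorem are obtained: one in which the groups are increasing unions of bi-orderable retracts, and one in which the principle of dependent choices holds. Our groups are free products and direct sums of rational lines in the $2$-adic numbers, and they are not even left-orderable.
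\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that, without the axiom of choice, ordering the elements of a group can be easier than ordering the group. We write $\ZF$ and $\ZFC$ for Zermelo-Fraenkel set theory without and with choice. A total order on a group is a \emph{left-order} if all left multiplications preserve it, and a \emph{bi-order} if all right multiplications do so as well. A group is \emph{locally free} if its finitely generated subgroups are free.

Free groups and free abelian groups of finite rank are bi-orderable, and in $\ZFC$ bi-orderability passes from the finitely generated subgroups to the whole group (see \cite[Chapter 1]{DNR}). This gives a classical fact:

\begin{center}
\emph{In $\ZFC$, locally free groups and torsion-free abelian groups are bi-orderable.}
\end{center}

Corson \cite{C} showed that a total order on the underlying set is no substitute for choice here. We reprove his two consistency theorems. They are stated below with a small gain, since for the group $\G$ he excludes bi-orders and we exclude all left-orders.

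\begin{bigtheorem}\label{retracts}
Assume that $\ZF$ is consistent. Then some model of $\ZF$ contains a locally free group $\G$ and a torsion-free abelian group $\At$, each of which
\begin{enumerate}[(a)]
\item is the union of an increasing $\omega$-sequence of bi-orderable retract subgroups;
\item has a total order on its underlying set;
\item has no left-order, and hence no bi-order.
\end{enumerate}
\end{bigtheorem}

The second theorem concerns the \emph{principle of dependent choices}, $\DC$. This says that if every element of a nonempty set $X$ has a successor in $X$ under a relation $R$, then there is an infinite sequence $a_0 \mathrel{R} a_1 \mathrel{R} a_2 \cdots$ in $X$.

\begin{bigtheorem}\label{dependent}
Assume that $\ZF$ is consistent. Then some model of $\ZF + \DC$ contains a locally free group $\G$ and a torsion-free abelian group $\At$, each of which satisfies (b) and (c).
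\end{bigtheorem}

The proofs in \cite{C} take place in permutation models and reach $\ZF$ through a transfer theorem. The group $\G$ is given there by a presentation, so that local freeness needs its own argument, and the total order comes from a terminating and confluent rewriting system.

We use no presentations, rewriting systems or transfer theorems. Our groups are the free product and the direct sum of a family of lines $\Q x$ in the field $\Q_2$ of $2$-adic numbers. The free product is locally free because $\Q$ is locally cyclic. Both groups are totally orderable because their elements are finite lists of binary expansions. A left-order, however, must give $x$ and $(1-2^k)x$ opposite signs for every $k \geq 1$, although the second number tends to the first. When $x$ is a Cohen real no forcing condition can arrange this.

Several ingredients have earlier sources. Corson's abelian group is built from copies of $\Z[\frac12]$, and he also rules out an order on it by a symmetry which acts on one copy as a negative scalar. Kanovei \cite{K} has remarked that the $2$-adic numbers form a Borel torsion-free abelian group with no Borel group order. Altering a Cohen real beyond the digits specified by a condition is a device of Feferman \cite{F}.

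Section \ref{prelim} recalls the standard set theory which we need, Section \ref{proofs} contains the proofs, and Section \ref{remarks} has two further observations. The arXiv version of \cite{C} also contains an unrelated $\ZFC$ construction of strongly bounded groups, which we do not treat.

\section{Forcing Preliminaries}\label{prelim}

General references for this section are \cite[Chapters 13 and 14]{J} and \cite[Chapters VII and VIII]{Ku}. We force over a countable transitive model $M$ of $\ZFC$. By the usual passage to finite fragments, this yields consistency relative to $\ZFC$ and therefore relative to $\ZF$. A \emph{real} is an element of $2^{\omega}$.

We add $\omega_1$ Cohen reals. In $M$, let $\Po$ be the set of finite partial functions from $\omega_1$ to the binary tree $2^{<\omega}$, where a condition is strengthened by enlarging its domain and extending its values. Let $\Po_{\beta}$ consist of the conditions with domain inside $\beta$. Fix an $M$-generic filter $H \subseteq \Po$, and for $\alpha, \beta < \omega_1$ put
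$$W = M[H], \qquad M_{\beta} = M[H \cap \Po_{\beta}], \qquad x_{\alpha} = \bigcup\{p(\alpha) \mid p \in H,\ \alpha \in \operatorname{dom}(p)\}.$$
The $M_{\beta}$ form an increasing chain of transitive models with the same ordinals as $W$, and $x_{\alpha} \in M_{\beta}$ exactly when $\alpha < \beta$.

For $z \in W$ let $L(z)$ be the least inner model of $\ZF$ in $W$ which has $z$ as an element. Write $\R$ for the set of reals of $W$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Each real of $W$ lies in some $M_{\beta}$ with $\beta < \omega_1$.
\item[(F2)] Each element of $L(z)$ is definable in $W$ from $z$, an ordinal, and finitely many elements of the transitive closure of $z$.
\item[(F3)] $L(\R)$ satisfies $\DC$.
\end{enumerate}

We recall why they hold. By the countable chain condition, the digits of a name for a real are decided by countably many countable maximal antichains. These lie in a single $\Po_{\beta}$, which gives (F1). If $T$ is the transitive closure of $z$, the construction of $L(z)$ supplies a surjection $\Phi: \Ord \times T^{<\omega} \rightarrow L(z)$ definable in $L(z)$ from $z$, which gives (F2). For (F3), an argument going back to Solovay \cite{So}, let $X, R \in L(\R)$ be as in $\DC$. Using choice in $W$, recursively pick $t_n \in T^{<\omega}$ so that some $\Phi(\xi, t_n)$ can serve as the next term $a_n$, and define $a_n$ using the least such $\xi$. One real codes the sequence $(t_n)_{n \in \omega}$, and from that real $L(\R)$ recovers $(a_n)_{n \in \omega}$.

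\section{Theorems \ref{retracts} and \ref{dependent}}\label{proofs}

\subsection{The groups}

In this subsection we work in $\ZF$. We regard $\Q_2$ as the field of binary expansions $\sum_{i \in \Z} \epsilon_i 2^i$, where $\epsilon_i \in \{0, 1\}$ vanishes for all sufficiently negative $i$. Its arithmetic is absolute between transitive models, and we identify a real $x$ with $\sum_{i \geq 0} x(i)2^i$. Comparing two expansions at the least position where they differ totally orders the set $\Q_2$.

A \emph{line} is an additive subgroup $\Q x$ with $0 \neq x \in \Q_2$. Each nonzero number lies on exactly one line. For a set $S$ of lines, let $\G(S)$ be their free product and $\At(S)$ their direct sum. We write the elements of both groups as finite sequences of nonzero members of $\bigcup S$. An element of $\G(S)$ is a reduced word, that is, a sequence with no two adjacent terms on the same line. An element of $\At(S)$ is recorded by listing its nonzero components in increasing order. A line $\ell \in S$ embeds in either group by sending $0$ to the empty sequence and $y \neq 0$ to $(y)$.

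\begin{lemma}\label{groups}
Let $S$ be a set of lines.
\begin{enumerate}[(i)]
\item $\G(S)$ is locally free and $\At(S)$ is torsion-free abelian.
\item The sets $\G(S)$ and $\At(S)$ can be totally ordered.
\item If $S' \subseteq S$ is finite, then $\G(S')$ and $\At(S')$ are bi-orderable retracts of $\G(S)$ and $\At(S)$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim about $\At(S)$ is clear. Finitely many words in $\G(S)$ involve finitely many letters, and those letters which lie on a given line generate a cyclic subgroup of that line. The words therefore belong to a free product of finitely many infinite cyclic groups. This is a free group of finite rank, so the words generate a free subgroup by Nielsen's theorem, which needs no choice.

(ii) Order finite sequences from $\Q_2$ first by length and then lexicographically.

(iii) Killing the lines outside $S'$ gives the retractions. The group $\At(S') \cong \Q^{|S'|}$ has a lexicographic bi-order. The group $\G(S')$ is isomorphic to $\Q * \cdots * \Q$, which has the same elements and multiplication in G\"odel's $L$ as in the universe. In $L$ it is locally free by the argument for (i), and choice holds, so it has a bi-order by the classical fact in the introduction. This remains a bi-order in the universe.
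\end{proof}

\subsection{Generic lines}

Now work in $W$. Put $\ell_{\alpha} = \Q x_{\alpha}$ and $\Lambda = (\ell_{\alpha})_{\alpha < \omega_1}$. Since $x_{\alpha} \in M_{\alpha+1} \setminus M_{\alpha}$, these are distinct lines, and $\ell_{\alpha} \in M_{\alpha + 1}$.

\begin{lemma}\label{sign}
For $\beta < \omega_1$, no left-order on $\ell_{\beta}$ is definable in $W$ from $\Lambda$ and elements of $M_{\beta}$.
\end{lemma}

\begin{proof}
Suppose that a formula $\varphi(a, b, \Lambda, c)$, with $c \in M_{\beta}$, defines a left-order $a \prec b$ on $\ell_{\beta}$. Reversing the order if necessary, we may assume $0 \prec x_{\beta}$. Take a $\Po_{\beta}$-name $\dot{c}$ for $c$ and the canonical names $\dot{x}_{\beta}$ and $\dot{\Lambda}$. Some $p \in H$ with $\beta \in \operatorname{dom}(p)$ forces $\varphi(0, \dot{x}_{\beta}, \dot{\Lambda}, \dot{c})$. Let $k$ exceed the length of $p(\beta)$, and put
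$$u = 1 - 2^k.$$

Read binary strings of length $m$ as residues modulo $2^m$, so that shortening a string is reducing a residue. As $u$ is odd, multiplication by $u$ on each level is an automorphism of the tree $2^{<\omega}$. It sends a branch $x$ to $ux$ and fixes all strings of length at most $k$. Applying it in coordinate $\beta$ alone gives an automorphism $\pi \in M$ of $\Po$ which fixes $p$ and every member of $\Po_{\beta}$.

Thus $H' = \pi[H]$ is a generic filter with $p \in H'$ and $M[H'] = W$. Passing from $H$ to $H'$ replaces $x_{\beta}$ by $ux_{\beta}$, and changes neither the other $x_{\alpha}$ nor the value of $\dot{c}$. The value of $\dot{\Lambda}$ is also unchanged, because $\Q ux_{\beta} = \Q x_{\beta}$. The forcing theorem applied to $H'$ now shows that $\varphi(0, ux_{\beta}, \Lambda, c)$ holds in $W$, that is, $0 \prec ux_{\beta}$. This is impossible, since $0 \prec x_{\beta}$ and $u$ is a negative integer.
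\end{proof}

\subsection{Theorem \ref{retracts}}

Let $z = (\ell_n)_{n \in \omega}$. Our model is $L(z)$. In it put $S = \{\ell_n \mid n \in \omega\}$, $\G = \G(S)$ and $\At = \At(S)$. By Lemma \ref{groups}, $\G$ is locally free, $\At$ is torsion-free abelian, and (b) holds. Part (iii) of that lemma, applied to the sets $\{\ell_0, \ldots, \ell_n\}$, gives (a).

Suppose that either group has a left-order in $L(z)$. The transitive closure of $z$ is contained in $\bigcup_{n \in \omega} M_n$, so by (F2) the order is definable in $W$ from $z = \Lambda \upharpoonright \omega$ and elements of a single $M_n$. Its restriction to $\ell_n$ is then definable from $\Lambda$ and elements of $M_n$, contrary to Lemma \ref{sign}. This proves (c). \qed

\subsection{Theorem \ref{dependent}}

Our model is $L(\R)$, which satisfies $\DC$ by (F3) and has the same $2$-adic numbers and the same lines as $W$. In it let $S$ be the set of all lines, $\G = \G(S)$ and $\At = \At(S)$. Lemma \ref{groups} again shows that $\G$ is locally free, $\At$ is torsion-free abelian, and (b) holds.

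Suppose that either group has a left-order in $L(\R)$. Since $\R$ is definable in $W$ without parameters, (F2) and (F1) make the order definable in $W$ from elements of a single $M_{\beta}$ with $\beta < \omega_1$. Its restriction to $\ell_{\beta}$ is then definable from $\Lambda$ and elements of $M_{\beta}$, contrary to Lemma \ref{sign}. This proves (c). \qed

\section{Concluding Remarks}\label{remarks}

One forcing extension serves for both theorems, but two inner models are needed. Under $\DC$, a group $G = \bigcup_{n} G_n$ as in (a) is bi-orderable. Indeed, we may choose for each $n$ a retraction $r_n: G \rightarrow G_n$ and a bi-order on $G_n$, and then $g \mapsto (r_n(g))_{n \in \omega}$ embeds $G$ in the lexicographically ordered product $\prod_n G_n$.

The groups in our proof of Theorem \ref{dependent} are defined without reference to forcing, and they witness that theorem in every model of $\ZF + \DC$ in which all subsets of $\Q_2$ have the Baire property. To see this, suppose that one of them has a left-order, and let $P$ be the set of nonzero $y \in \Q_2$ for which $(y)$ is positive. Since $P \cup -P = \Q_2 \setminus \{0\}$, the set $P$ is not meager, so it is comeager in some ball. For large $k$, multiplication by $1 - 2^k$ is a homeomorphism of that ball onto itself. The disjoint sets $P$ and $(1 - 2^k)P$ are then both comeager in the ball, which is absurd. In particular the same two groups work in Solovay's model \cite{So}.

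\end{document}
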